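# Exact second-order asymptotics of secret key agreement over fast-fading MIMO wiretap channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong, Bloch and Shea found the key capacity $C$ of the fast-fading MIMO wiretap channel with public discussion. We determine the optimal key length up to $o(\sqrt n)$, for every error probability $\varepsilon>0$ and secrecy level $\delta>0$ with $\varepsilon+\delta<1$. We also find the least information leakage at this scale. The converse covers all interactive protocols with adaptive inputs and needs no peak-power constraint. The answer depends on two dispersions, through a bivariate Gaussian law. The same law holds for finite-alphabet sources, which answers a question of Hayashi, Tyagi and Watanabe in the negative.

## 1. Model and results

### 1.1 Model

Logarithms are natural, and $\Phi$ is the standard normal distribution function. "W.h.p." means with probability tending to one. The channel is

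$$Y_t=A_tX_t+N_t,\qquad Z_t=B_tX_t+N'_t,\qquad t=1,\dots,n.$$

Alice sends $X_t\in\mathbb C^m$, subject to $\sum_t\|X_t\|^2\le nP$ almost surely, where $P>0$. Bob sees $Y_t\in\mathbb C^d$ and $A_t$. Eve sees $Z_t$ and $B_t$. The noises are independent $\mathcal{CN}(0,I)$ vectors.

The pairs $(A_t,B_t)$ are i.i.d., independent of the noises, and have finite moments of all orders. We assume at least one of the following:

* **(F1)** $A$ has a conditional Lebesgue density given $B$.
* **(F2)** $A$ has rank $m$ with positive probability.

The model of [1] is the Rayleigh case $A=H_D/\sigma_D$, $B=\alpha H_W/\sigma_W$. Condition (F1) also allows Rician fading and any nonsingular Gaussian correlation among the entries of $A$ and $B$.

Protocols are as in [1, 2]. Alice and Bob have independent local randomness. They exchange finitely many public messages, over arbitrary standard Borel alphabets, before, between and after the channel uses. Inputs may depend on earlier messages. At the end, Alice outputs $K$ and Bob outputs $K'$, both in $\{1,\dots,M\}$. Eve's view $E$ consists of $Z^n$, $B^n$ and all messages.

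Let $U$ be uniform on the keys, and let $U^=$ be uniform on the pairs $(k,k)$. Define

$$\mathrm{err}=\mathbb P(K\ne K'),\qquad \mathrm{sec}=\mathrm{TV}(P_{KE},U\times P_E),$$

$$D=\log M-H(K|E),\qquad \Delta=\mathrm{TV}(P_{KK'E},U^=\times P_E).$$

Here $D$ is the sum of the leakage and the nonuniformity used in [1], and $\Delta$ is the composable security error. Let $\mathrm{sec}^*(n,M,\varepsilon)$ and $D^*(n,M,\varepsilon)$ be the infima over protocols with $\mathrm{err}\le\varepsilon$. Let $\Delta^*(n,M)$ be the infimum over all protocols.

### 1.2 Previous results

**First order.** For positive semidefinite $\Sigma$, put

$$C(\Sigma)=\mathbb E\log\frac{\det(I+\Sigma(A^*A+B^*B))}{\det(I+\Sigma B^*B)},\qquad C=\max_{\operatorname{tr}\Sigma\le P}C(\Sigma).$$

The main theorem of [1] says that in the Rayleigh case the key capacity is $C$, attained at $\Sigma=(P/m)I$. The capacity was later found for spatially correlated fading [3] and for gains correlated across receivers [4]. Hayashi, Tyagi and Watanabe [5] proved that $\max I(X;Y|Z)$ is a strong converse bound for wiretap channels with public feedback.

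**Second order.** For discrete i.i.d. sources with $X-Y-Z$ a Markov chain, the same authors [6] obtained the key length

$$nI(X;Y|Z)+\sqrt{nV}\,\Phi^{-1}(\varepsilon+\delta)+O(\log n),\tag{1}$$

where $V$ is the variance of the conditional information density. Their secrecy condition applies to an auxiliary key that neither party need hold. For a key that a party actually holds, they obtain (1) when $Z$ is a function of $X$ or of $Y$. They leave open whether, in general, such an $(\varepsilon,\delta)$ key can be converted into an $(\varepsilon+\delta,0)$ key of the same length [6, Section II].

For wiretap coding without discussion, the second-order bounds of [7] do not match in general. For coherent MIMO fading with no eavesdropper and no feedback, the dispersion converse of [8] assumes $\max_t\|x_t\|=o(n^{1/4})$. Feedback can improve second-order rates on some channels [9], so adaptive inputs cannot be ignored.

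To my knowledge, the second-order term for the model of [1] was not known under any of the criteria above.

### 1.3 New results

Let $V_1>0$ and $V_2\ge0$, and put $V=V_1+V_2$. Let $G_1\sim\mathcal N(0,V_1)$ and $G_2\sim\mathcal N(0,V_2)$ be independent. Define

$$\tau_\varepsilon=\sqrt{V_1}\,\Phi^{-1}(\varepsilon),\qquad F_\varepsilon(r)=\Pr(G_1>\tau_\varepsilon,\ G_1+G_2<r).$$

We say that a model **obeys the law $(C,V_1,V_2)$** if, for all $\varepsilon\in(0,1)$ and $r\in\mathbb R$, and whenever $\log M_n=nC+r\sqrt n+o(\sqrt n)$,

$$\mathrm{sec}^*(n,M_n,\varepsilon)\to F_\varepsilon(r),\tag{2}$$

$$n^{-1/2}D^*(n,M_n,\varepsilon)\to\mathbb E\big[(r-G_1-G_2)^+\,1\{G_1>\tau_\varepsilon\}\big],\tag{3}$$

$$\Delta^*(n,M_n)\to\Phi(r/\sqrt V).\tag{4}$$

Fix a maximizer $\Sigma$ of $C(\cdot)$, and define

$$J=\Sigma B^*(I+B\Sigma B^*)^{-1},\qquad R=I+A(\Sigma-JB\Sigma)A^*,\qquad T=R^{-1/2}A(I-JB).$$

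Let $\lambda$ be the largest eigenvalue of $\mathbb E[T^*T]$. An overline denotes $\mathbb E[\,\cdot\,|A]$.

**Theorem 1.** *The fading channel obeys the law $(C,V_1,V-V_1)$, where*

$$V=\operatorname{Var}(\log\det R)+2\,\mathbb E\operatorname{tr}(I-R^{-1})-\lambda^2\operatorname{tr}\Sigma^2,\tag{5}$$

$$\begin{aligned}V_1={}&\operatorname{Var}\big(\overline{\log\det R}\big)-\lambda^2\operatorname{tr}\Sigma^2\\&+\mathbb E\Big[\|\Sigma^{1/2}\overline{T^*T}\,\Sigma^{1/2}\|_F^2+2\|\overline{R^{-1/2}T}\,\Sigma^{1/2}\|_F^2+\|I-\overline{R^{-1}}\|_F^2\Big].\end{aligned}\tag{6}$$

*For $\varepsilon,\delta>0$ with $\varepsilon+\delta<1$, the largest key with $\mathrm{err}\le\varepsilon$ and $\mathrm{sec}\le\delta$ satisfies*

$$\boxed{\log M^*(n,\varepsilon,\delta)=nC+\sqrt n\,F_\varepsilon^{-1}(\delta)+o(\sqrt n).}\tag{7}$$

*In the model of [1], both $V_1$ and $V_2$ are positive.*

**Theorem 2.** *The law $(C,V_1,V_2)$ and the expansion (7) also hold in the following finite-alphabet models, provided $V_1>0$. In both, put*

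$$\imath=\log\frac{P(X,Y|Z)}{P(X|Z)P(Y|Z)},\quad u=\mathbb E[\imath|X,Y],\quad C=\mathbb E\imath,\quad V_2=\mathbb E(\imath-u)^2.$$

*(a) An i.i.d. source with $Z-X-Y$ or $X-Y-Z$ a Markov chain. Here $V_1=\operatorname{Var}u$.*

*(b) A channel $W(y|x)W'(z|x)$ with positive transition probabilities and a unique input law $P^*$ maximizing $I(X;Y|Z)$. Here $X\sim P^*$ and $V_1=\mathbb E\operatorname{Var}(u|X)$.*

Alice and Bob can jointly observe the fluctuation $G_1$, and can abort when it is unfavourable. They cannot observe $G_2$, which comes from Eve's channel. This has two consequences.

* **If $V_2>0$, formula (1) is unattainable for the actual key.** Indeed,
$$\varepsilon+F_\varepsilon(r)=\Pr(G_1\le\tau_\varepsilon\text{ or }G_1+G_2<r)>\Phi(r/\sqrt V).$$
Moreover, $F_\varepsilon^{-1}(\delta)\to-\infty$ as $\delta\downarrow0$, for every $\varepsilon$. So the conversion asked about in [6] is impossible in general.
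* **If $B=0$, then $V_2=0$ and ordinary channel codes are protocols with $\mathrm{sec}=0$.** Letting $\delta\downarrow0$ in (7) gives the dispersion converse for the complex coherent fast-fading channel, with no peak constraint.

Sections 2 and 3 reduce both theorems to two criteria. Sections 4–6 verify them for the fading channel, and Section 7 does so for finite alphabets.

## 2. Two one-shot bounds

Both lemmas, and their proofs, also apply when secrecy is imposed on $K'$ instead of $K$.

### 2.1 Converse

Call a probability measure $\mathbb Q\gg\mathbb P$ *admissible* if $K$ and $K'$ are conditionally independent given $E$ under $\mathbb Q$. Write $j=\log(d\mathbb P/d\mathbb Q)$.

Let $s(k|e)=\mathbb P(K=K'=k\mid E=e)$. Set $\Lambda=\log(Ms(K|E))$ on $\{K=K'\}$, and $\Lambda=-\infty$ elsewhere. The next lemma refines the conditional independence testing bound of Tyagi and Watanabe [10] by retaining the event $\{K=K'\}$.

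**Lemma 1.** *With $\delta_0=\mathbb E(1-e^{-\Lambda})^+$,*

$$\mathrm{sec}\ge\delta_0,\qquad \Delta=\mathrm{err}+\delta_0,\qquad D\ge\mathbb E\Lambda^+-1.\tag{8}$$

*For every admissible $\mathbb Q$ and every $\gamma>0$,*

$$\mathbb P(K=K',\ \Lambda<\log M-j-\gamma)\le e^{-\gamma/2}.\tag{9}$$

*Proof.* We have $\delta_0=\mathbb E\sum_k(s(k|E)-1/M)^+$, which gives the first two claims. Next, $\Lambda'=\log(MP_{K|E}(K|E))$ satisfies $\Lambda'\ge\Lambda$ and $\mathbb E\Lambda'=D$. Also $\mathbb E(\Lambda')^-\le\mathbb Ee^{-\Lambda'}\le1$. This gives the third claim.

Let $p(e)$ and $q(e)$ be densities of $E$ under $\mathbb P$ and $\mathbb Q$, with respect to a common measure. Let $a(k|e)$ and $a'(k|e)$ be the conditional laws of the two keys under $\mathbb Q$. Let $\nu(k,e)$ be the density of $(K,E)$ under $\mathbb P$ restricted to the event in (9). On that event, $e^j\le e^{-\gamma}/s(K|E)$. Hence

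$$\nu(k,e)\le p(e)s(k|e),\qquad \nu(k,e)\le \frac{e^{-\gamma}q(e)a(k|e)a'(k|e)}{s(k|e)}.$$

Multiplying gives $\nu\le e^{-\gamma/2}\sqrt{pq}\sqrt{aa'}$. Sum over $k$ and integrate over $e$, using Cauchy–Schwarz each time. ∎

We construct admissible measures as in [5], using a standard fact. *Two parties with independent private data remain conditionally independent given the transcript of an interactive discussion.* This follows by induction, since each message is a function of one party's data and the earlier transcript.

### 2.2 Achievability

The protocol combines the incremental hashing of [6] with an abort step.

**Lemma 2.** *Let Alice, Bob and Eve hold $\mathsf X,\mathsf Y,\mathsf Z$, with $\mathsf Y$ countably valued. Suppose that:*

* *$w\ge0$ satisfies $\sum_yw(y|x)\le1$, and $w(\mathsf Y|\mathsf X)>0$ a.s.;*
* *$(\mathsf Y,\mathsf Z)$ has a density at most $\bar p(y,z)$ with respect to counting measure times a probability measure $\rho$;*
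* *$\mathcal A$ is an event determined by $(\mathsf X,\mathsf Y)$.*

*For an integer $L\ge1$, put*

$$\mathsf i=\log\frac{w(\mathsf Y|\mathsf X)}{\bar p(\mathsf Y,\mathsf Z)},\qquad \beta=\mathbb P\big(w(\mathsf Y|\mathsf X)<e^{-L}\big)+\frac1L.$$

*For every $M$, there are a protocol and a random variable $\zeta\ge0$ with $\mathbb E\zeta\le3\log L+3$ such that, with $\Theta=\log M-\mathsf i+\zeta$ and any $\gamma>0$,*

$$\begin{aligned}\mathrm{err}&\le\mathbb P(\mathcal A^c)+\beta,\\ \mathrm{sec}&\le\mathbb P(\mathcal A,\ \Theta>-\gamma)+e^{-\gamma/2}+2\beta,\\ D&\le\mathbb E[\Theta^+1_{\mathcal A}]+\beta\log M+2\log2.\end{aligned}$$

*Proof.* **Protocol.** Bob publishes random tables. Independently for each $y$, they assign a uniform key $f(y)$ and an independent string of fair bits $h(y)$. Put $k_\ell=\lceil\log_2(L^2e^\ell)\rceil$.

By round $\ell\le L$, Bob has revealed the first $k_\ell$ bits of $h(\mathsf Y)$. Alice stops at the first round in which some $y$ with $w(y|\mathsf X)\ge e^{-\ell}$ matches those bits. She takes such a $y$ as her estimate and announces whether $\mathcal A$ holds for it. If it does, the parties apply $f$ to their versions of $\mathsf Y$. Otherwise, or if she never stops, they output independent uniform keys.

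**Reliability.** Let

$$\ell^*=\min\{L,\max\{1,\lceil-\log w(\mathsf Y|\mathsf X)\rceil\}\}.$$

Round $\ell$ has at most $e^\ell$ candidates. So the probability of any false match is at most $\sum_\ell e^\ell2^{-k_\ell}\le1/L$. Outside a failure event of probability at most $\beta$, Alice therefore stops at round $\ell^*$ and recovers $\mathsf Y$. This bounds $\mathrm{err}$.

**Secrecy.** Consider the ideal experiment in which Alice always stops at $\ell^*$ with the correct value. It coincides with the real experiment outside the failure event. So the values of $\mathrm{sec}$ differ by at most $2\beta$. Conditioning on the failure indicator shows that the values of $H(K|E)$ differ by at most $\beta\log M+\log2$. It remains to analyse the ideal experiment.

There Eve sees the tables, the variable $\mathsf W=(\mathsf Z,\ell^*,1_{\mathcal A})$, and $k_{\ell^*}$ hash bits. Let $p$ be the density of $\mathsf W$ with respect to $\rho$ times counting measure. That measure has mass $2L$, so $\mathbb E[1/p(\mathsf W)]\le2L$. Define

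$$\zeta=\log(2eL^2)+\log(1+1/p(\mathsf W)).$$

Jensen's inequality gives the stated bound on $\mathbb E\zeta$.

The conditional law $\pi$ of $\mathsf Y$ given $\mathsf W$ satisfies $\pi(y)\le\bar p(y,\mathsf Z)/p(\mathsf W)$. Also $2^{k_{\ell^*}}\le2eL^2/w(\mathsf Y|\mathsf X)$. With $M'=M2^{k_{\ell^*}}$, it follows that

$$M'\pi(\mathsf Y)\le e^\Theta.\tag{10}$$

Fix $\mathsf W$. On $\mathcal A^c$ the key is uniform and perfectly secret. On $\mathcal A$, the key and the revealed bits together form $g(\mathsf Y)$, where $g$ is an independent, uniformly random function into $M'$ values. We use the usual leftover hashing computation [11].

Split $\pi=\pi_0+\pi_1$, where $\pi_0$ is the restriction to $\{y:M'\pi(y)\le e^{-\gamma}\}$. The part $\pi_1$ contributes at most its mass to $\mathrm{sec}$. The part $\pi_0$ contributes at most the expected $\ell^1$ distance between its image under $g$ and the uniform measure of the same mass. Each coordinate of that image has variance at most $\sum_y\pi_0(y)^2/M'$. So the expected distance is at most

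$$\Big(M'\sum_y\pi_0(y)^2\Big)^{1/2}\le e^{-\gamma/2}.$$

Averaging over $\mathsf W$ and using (10) bounds $\mathrm{sec}$.

For the same fixed $\mathsf W$, the contribution to $D$ is at most

$$\log M'-H(g(\mathsf Y)|g)=\mathbb E\log\big(M'\pi\{y:g(y)=g(\mathsf Y)\}\big)\le\mathbb E\log(1+M'\pi(\mathsf Y)),$$

by Jensen's inequality in $g$. By (10), the last integrand is at most $\Theta^++\log2$. ∎

## 3. Reduction to two criteria

Consider a memoryless channel and a function $\imath$ of one input and the two corresponding outputs. Let $u$ be the conditional mean of $\imath$ given the input and Bob's output. Define

$$\mu(x)=\mathbb E[\imath|X=x],\quad v_1(x)=\operatorname{Var}(u|X=x),\quad v_2(x)=\mathbb E[(\imath-u)^2|X=x].$$

Let $\mathcal F_t$ be generated by all local randomness and the first $t$ channel uses. Then $X_t$ is $\mathcal F_{t-1}$-measurable.

Let $\mathcal L$ be generated by everything Alice and Bob see. The event $\{K=K'\}$ belongs to $\mathcal L$. Eve's outputs never influence the protocol. Given $\mathcal L$, they are therefore independent, and the $t$-th has its one-letter conditional law given $X_t$ and Bob's $t$-th output.

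Let $\omega_t\in\{0,1\}$ be a function of $X_t$ and $n$ such that, uniformly,

$$\omega_t\,\mathbb E[\imath_t^4|X_t]=O(n^{0.1}).\tag{11}$$

Put

$$S_1=\sum_t\omega_t(u_t-\mu(X_t)),\qquad S_2=\sum_t\omega_t(\imath_t-u_t),\qquad \hat V_i=\frac1n\sum_t\omega_tv_i(X_t).$$

Given constants $V_1>0$, $V_2\ge0$ and a sequence $\eta_n\to0$, define

$$\mathcal G=\{|\hat V_i-V_i|\le\eta_n\text{ for }i=1,2\}\in\mathcal L.$$

We do not assume that $\mathcal G$ is likely. Call a function *smooth* if it and its first three derivatives are bounded and continuous.

**Lemma 3.** *For every sequence of protocols, the following hold.*

*(a) On an enlarged space, there are variables $W_n\Rightarrow G_1$ such that $1_{\mathcal G}(W_n-S_1/\sqrt n)\to0$ in probability.*

*(b) For smooth $\psi$,*

$$1_{\mathcal G}\sup_s\big|\mathbb E[\psi(s-S_2/\sqrt n)|\mathcal L]-\mathbb E\psi(s-G_2)\big|\to0\quad\text{in probability.}$$

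*(c) If $\mathbb P(\mathcal G)\to1$, then $(S_1,S_2)/\sqrt n\Rightarrow(G_1,G_2)$.*

*Proof.* (a) We use the martingale central limit theorem [12] in the following form. If the conditional variances of a martingale difference array have sums converging in probability to a constant, and the sums of its fourth moments tend to zero, then its row sums converge to the centred normal law with that variance.

Keep the $t$-th term of $S_1/\sqrt n$ as long as $\sum_{s\le t}\omega_sv_1(X_s)\le n(V_1+\eta_n)$. This rule is predictable. Let $\tilde V$ be the total conditional variance of the kept terms. Append $n$ fresh standard normal variables, each multiplied by $\sqrt{(V_1+\eta_n-\tilde V)/n}$, and call the sum $W_n$.

The total conditional variance is exactly $V_1+\eta_n$. By (11), the fourth moments sum to $O(n^{-0.9})$. So $W_n\Rightarrow G_1$. On $\mathcal G$, all terms are kept and the appended part has variance at most $2\eta_n$.

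(b) Given $\mathcal L$, the terms of $S_2$ are independent and centred. Their conditional variances $\sigma_t^2$ are $\mathcal F_t$-measurable, with

$$\mathbb E[\sigma_t^2|\mathcal F_{t-1}]=\omega_tv_2(X_t),\qquad \mathbb E\sigma_t^4=O(n^{0.1}).$$

Hence $n^{-1}\sum_t\sigma_t^2-\hat V_2\to0$ in $L^2$.

Replace the terms one at a time by Gaussians of the same conditional variance. By Taylor's theorem, the total error, uniformly in $s$, is at most a constant times

$$n^{-3/2}\sum_t\omega_t\,\mathbb E\big[|\imath_t-u_t|^3\,\big|\,\mathcal L\big].$$

This has expectation $O(n^{-0.4})$. On $\mathcal G$, the variance of the resulting Gaussian tends to $V_2$ in probability.

(c) Apply (b) to sines and cosines, and then use (a). The joint characteristic function converges to that of $(G_1,G_2)$. ∎

**Proposition 4 (converse criterion).** *Suppose that every sequence of protocols has admissible measures and a sequence $\eta_n\to0$ such that, w.h.p.,*

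$$j\le nC+S_1+S_2+3,\tag{12}$$

$$\text{either }\mathcal G\text{ holds or }j\le nC-n^{0.6}.\tag{13}$$

*Then the right sides of (2)–(4) are asymptotic lower bounds whenever $\log M_n\ge nC+r\sqrt n-o(\sqrt n)$.*

*Proof.* Suppose $\mathrm{err}\le\varepsilon$, and write $\tau=\tau_\varepsilon$. Let $\psi$ be smooth, nondecreasing, and zero on $[-\infty,0]$. Put $\Psi(s)=\mathbb E\psi(r-s-G_2)$. Inequality (9) with $\gamma=n^{1/4}$ gives

$$\mathbb E\psi(\Lambda/\sqrt n)\ge\mathbb E\Big[1_{K=K'}\,\psi\Big(\frac{\log M_n-j}{\sqrt n}\Big)\Big]-o(1).$$

On $\mathcal G$, use (12), condition on $\mathcal L$, and apply Lemma 3(b) and then 3(a). Off $\mathcal G$, (13) shows that w.h.p. the value of $\psi$ on the right is at least $\sup\psi-o(1)\ge\Psi(W_n)-o(1)$. Therefore

$$\mathbb E\psi(\Lambda/\sqrt n)\ge\mathbb E[1_{K=K'}\Psi(W_n)]-o(1).$$

Since $\Psi$ is nonincreasing,

$$(1_{K=K'}-1_{W_n>\tau})(\Psi(W_n)-\Psi(\tau))\ge0.$$

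Also $\Psi(\tau)\ge0$, $\mathbb P(K=K')\ge1-\varepsilon$, and $\mathbb P(W_n>\tau)\to1-\varepsilon$. Taking expectations yields

$$\liminf\mathbb E\psi(\Lambda/\sqrt n)\ge\mathbb E[\psi(r-G_1-G_2)1_{G_1>\tau}].\tag{14}$$

If $\psi\le1$ vanishes on $(-\infty,a]$ for some $a>0$, then $(1-e^{-\Lambda})^+\ge\psi(\Lambda/\sqrt n)-e^{-a\sqrt n}$. Let such $\psi$ approach $1_{(0,\infty)}$. Then (14) gives $\liminf\delta_0\ge F_\varepsilon(r)$, and (8) gives the bound in (2).

For (3), let $\psi(s)\le s^+$ approach $s^+$, and use (8) and Fatou's lemma.

For (4), pass to a subsequence on which $\mathrm{err}\to\varepsilon_0$. The case $\varepsilon_0=1$ is trivial. Otherwise, for every $\varepsilon\in(\varepsilon_0,1)$,

$$\liminf\Delta\ge\varepsilon_0+F_\varepsilon(r)\ge\varepsilon_0+\Phi(r/\sqrt V)-\varepsilon.$$

Let $\varepsilon\downarrow\varepsilon_0$. ∎

**Proposition 5 (achievability criterion).** *Suppose that the parties can reach the setting of Lemma 2 with $L=n^2$, $\beta=O(1/n)$ and $\mathsf i=\sum_t\imath_t+O(\log n)$. Suppose also that $\sum_tu_t$ is a function of $(\mathsf X,\mathsf Y)$, and that*

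$$n^{-1/2}\Big(\sum_tu_t-nC,\ \sum_t\imath_t-nC\Big)\Rightarrow(G_1,G_1+G_2),\tag{15}$$

*with the second coordinate bounded in $L^2$. Then the right sides of (2)–(4) are asymptotic upper bounds.*

*Proof.* Fix $\tau'<\tau_\varepsilon$. Apply Lemma 2 with $\mathcal A=\{\sum_tu_t>nC+\tau'\sqrt n\}$ and $\gamma=n^{1/4}$. Then $\mathrm{err}\le\varepsilon$ for large $n$.

Since $\mathbb E\zeta=O(\log n)$, the variables $\Theta/\sqrt n$ are uniformly integrable. They converge in law to $r-G_1-G_2$, jointly with the first coordinate of (15). Let $n\to\infty$ and then $\tau'\uparrow\tau_\varepsilon$. This gives (2) and (3).

For (4), take $\mathcal A$ to be the whole space and use $\Delta\le\mathrm{err}+\mathrm{sec}$, which follows from (8). ∎

The two propositions together also give (7). Indeed, $F_\varepsilon$ is continuous, increases from $0$ to $1-\varepsilon$, and is strictly increasing wherever it is positive.

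## 4. One-letter properties of the fading channel

Let $\phi$ denote the standard complex Gaussian density. Define

$$\xi=R^{-1/2}(Y-AJZ)=TX+R^{-1/2}(N-AJN'),$$

$$\imath=\log\frac{\phi(N)\det R}{\phi(\xi)}=\log\det R+\|\xi\|^2-\|N\|^2.$$

If $X\sim\mathcal{CN}(0,\Sigma)$, the law of $Y$ given $(Z,A,B)$ is $\mathcal{CN}(AJZ,R)$. In that case $\xi$ is standard Gaussian and independent of $(Z,A,B)$. Define $V_i=\mathbb Ev_i(X)$ under this input.

### 4.1 The conditional mean

**Lemma 6.** *We have $\lambda>0$ and $\operatorname{tr}\Sigma=P$. Moreover,*

$$\mu(x)\le\bar\mu(x):=C+\lambda(\|x\|^2-P),$$

*with equality on the range of $\Sigma$.*

*Proof.* Let $H$ be $A$ stacked on $B$. Then $R$ is the Schur complement of $I+B\Sigma B^*$ in $I+H\Sigma H^*$. Hence $C=\mathbb E\log\det R$. By the block inverse formula, the gradient of $C(\cdot)$ at $\Sigma$ is

$$\Gamma=\mathbb E\big[H^*(I+H\Sigma H^*)^{-1}H-B^*(I+B\Sigma B^*)^{-1}B\big]=\mathbb E[T^*T].$$

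The matrix $I-JB=(I+\Sigma B^*B)^{-1}$ is invertible, and $A$ is not a.s. zero. So $\lambda>0$.

Optimality gives $\operatorname{tr}\Gamma\Sigma'\le\operatorname{tr}\Gamma\Sigma$ for every feasible $\Sigma'$. Thus $\operatorname{tr}\Gamma\Sigma=\lambda P$. This forces $\operatorname{tr}\Sigma=P$, and $\Gamma x=\lambda x$ on the range of $\Sigma$.

Finally, $\mu(x)$ is a constant plus $x^*\Gamma x$, and its mean under the Gaussian input is $C$. Hence $\mu(x)=C+x^*\Gamma x-\lambda P$. ∎

### 4.2 The dispersions

Take $X\sim\mathcal{CN}(0,\Sigma)$. By Lemma 6, $\operatorname{Var}\mu(X)=\lambda^2\operatorname{tr}\Sigma^2$.

Given $(A,B)$, the vectors $\xi$ and $N$ are standard Gaussian with cross-covariance $R^{-1/2}$. So $\|\xi\|^2-\|N\|^2$ has mean zero and variance $2\operatorname{tr}(I-R^{-1})$. Since $V_1+V_2=\operatorname{Var}\imath-\operatorname{Var}\mu(X)$, this proves (5).

Given $A$, the variable $u$ has mean $\overline{\log\det R}$. It equals a constant plus

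$$X^*\overline{T^*T}X+2\operatorname{Re}\big(N^*\overline{R^{-1/2}T}X\big)-N^*(I-\overline{R^{-1}})N.$$

The variance of a Hermitian form in a standard complex Gaussian vector is the squared Frobenius norm of its matrix. Since $V_1=\operatorname{Var}u-\operatorname{Var}\mu(X)$, this proves (6).

The covariance of $\xi$ gives $I-R^{-1}\succeq T\Sigma T^*$, and $\mathbb E\operatorname{tr}T\Sigma T^*=\lambda P>0$. So with positive probability $u$ is a nonconstant function of $N$, and $V_1>0$.

The quadratic part of $\imath$ in $N'$ is $\|R^{-1/2}AJN'\|^2$. So $V_2>0$ whenever $A\Sigma B^*$ is not a.s. zero. This holds in the model of [1].

### 4.3 Estimating the variances from the outputs

The following lemma lets us control the conditional variances of any protocol through the channel outputs alone.

**Lemma 7.** *There are functions $g_1,g_2$ with $|g_i(\xi,A,B)|\le c(1+\|\xi\|^4)$ such that*

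$$\mathbb E[g_i(\xi,A,B)\mid X=x]=v_i(x)\quad\text{for all }x.$$

*In particular, $\mathbb Eg_i=V_i$ when $\xi$ is standard Gaussian and independent of $(A,B)$.*

*Proof.* Let $\mathcal P_k$ be the space of real polynomials of degree at most four on $\mathbb C^k=\mathbb R^{2k}$. For fixed fading and noises, $\imath$ and $u$ are quadratic in $x$. So $v_1,v_2\in\mathcal P_m$.

Consider functions $g$ that are polynomials of degree at most four in $\xi$, whose coefficients are bounded measurable functions of $(A,B)$. The maps $x\mapsto\mathbb E[g|X=x]$ form a subspace of $\mathcal P_m$. Let $\ell$ be a linear functional on $\mathcal P_m$ that annihilates this subspace. It suffices to show that $\ell=0$.

For $p\in\mathcal P_d$, put

$$\tilde p(w)=\mathbb E\big[p(w+R^{-1/2}(N-AJN'))\,\big|\,A,B\big].$$

Taking $g=a(A,B)p(\xi)$ gives $\mathbb E[a(A,B)\,\ell(\tilde p\circ T)]=0$ for all bounded $a$. As $\mathcal P_d$ is finite dimensional, almost surely $\ell(\tilde p\circ T)=0$ for all $p$.

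The linear map $p\mapsto\tilde p$ preserves top-degree terms, so it is a bijection of $\mathcal P_d$. Hence almost surely $\ell(p\circ T)=0$ for all $p\in\mathcal P_d$.

For $0\le k\le4$, the polynomial

$$z\longmapsto\ell\big(x\mapsto(\operatorname{Re}z^*x)^k\big)$$

therefore vanishes almost surely on the range of $T^*$. This is the range of $(I-JB)^*A^*$. Under (F2), it is all of $\mathbb C^m$ with positive probability. Under (F1), it contains the first column of $(I-JB)^*A^*$, which has a density.

In either case the polynomial vanishes identically. Powers of real linear forms span $\mathcal P_m$, so $\ell=0$. The last assertion follows by taking $X\sim\mathcal{CN}(0,\Sigma)$. ∎

## 5. Converse for Theorem 1

We verify the hypotheses of Proposition 4. Throughout, $n$ is large.

Put $b=n^{0.01}$ and $\omega_t=1\{\|X_t\|^2\le b\}$. Call time $t$ *light* if $\omega_t=1$, and *heavy* otherwise. Let $n_h$ be the number of heavy times. Condition (11) holds because $\mathbb E[\imath^4|X=x]=O(1+\|x\|^8)$.

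**Step 1: a reference law.** Define the density

$$q_1(\xi)=\Big(1-\frac1n\Big)\phi(\xi)+\frac{c_d}{n}(1+\|\xi\|^2)^{-d-1},$$

where $c_d$ makes $c_d(1+\|\xi\|^2)^{-d-1}$ a probability density on $\mathbb C^d$.

Let $\tilde g_i=g_i1\{\|\xi\|\le b\}$, so that $|\tilde g_i|=O(b^4)$. Define the event

$$\mathcal T=\Big\{\Big|\frac1n\sum_t\tilde g_i(\xi_t,A_t,B_t)-V_i\Big|\le n^{-0.1}\text{ for }i=1,2\Big\}.$$

Under $q_1\times P_{AB}$, Lemma 7 shows that $\tilde g_i$ has mean $V_i+O(b^4/n)$. Under the $n$-fold product, Hoeffding's inequality bounds the probability of $\mathcal T^c$ by

$$4\exp(-cn^{0.8}/b^8)=4\exp(-cn^{0.72})\le e^{-n^{2/3}}.$$

So for some $\kappa\in[1,2]$,

$$q=\kappa^{-1}\big(1+e^{n^{2/3}}1_{\mathcal T^c}\big)\prod_tq_1(\xi_t)$$

is a probability density for $(\xi^n,A^n,B^n)$, with respect to Lebesgue measure times $P_{AB}^n$.

**Step 2: an admissible measure.** Define $\mathbb Q$ by running the given protocol over a simulated channel.

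Bob draws $(\xi^n,A^n,B^n)$ from $q$ and announces $B^n$. At time $t$, Alice draws $N'_t$ herself and announces $Z_t=B_tX_t+N'_t$. Bob then sets

$$Y_t=A_tJ_tZ_t+R_t^{1/2}\xi_t.$$

Inputs, protocol messages and keys are computed by the original rules.

This is a discussion between parties with independent private data, and its transcript is $E$. So $K$ and $K'$ are conditionally independent given $E$.

Use the local randomness of the original protocol and $(A^n,B^n,Y^n,Z^n)$ as coordinates. With respect to the product of the laws of the local randomness, $P_{AB}^n$ and Lebesgue measure, the densities of $\mathbb P$ and $\mathbb Q$ are

$$\prod_t\phi(N_t)\phi(N'_t)\qquad\text{and}\qquad q\prod_t\frac{\phi(N'_t)}{\det R_t}.$$

Thus $\mathbb Q$ is admissible, and

$$j\le\sum_t\log\frac{\phi(N_t)\det R_t}{q_1(\xi_t)}-n^{2/3}1_{\mathcal T^c}+\log2.\tag{16}$$

All remaining probabilities in this section are under $\mathbb P$.

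**Step 3: proof of (12).** At a light time, the summand in (16) is at most $\imath_t+2/n$.

W.h.p. all the fading matrices and noises have norm at most $n$. Since $\|X_t\|^2\le nP$, both $\det R_t$ and $\|\xi_t\|$ are then bounded by a fixed power of $n$. The second component of $q_1$ then bounds every summand above by $O(\log n)$.

At a heavy time, $\bar\mu(X_t)\ge\lambda(b-P)$, so the summand is at most $\bar\mu(X_t)-1$. The power constraint gives $\sum_t\bar\mu(X_t)\le nC$. With Lemma 6, we conclude that w.h.p.

$$j\le nC+S_1+S_2-n_h-n^{2/3}1_{\mathcal T^c}+3.\tag{17}$$

This implies (12).

**Step 4: proof of (13).** We use two further facts.

First, w.h.p. $\|\xi_t\|\le b$ at every light time. Indeed, $\omega_t\mathbb E[\|\xi_t\|^{400}|X_t]=O(b^{200})$. So Markov's inequality and a union bound give failure probability $O(nb^{-200})=O(1/n)$.

Second, w.h.p., for $i=1,2$,

$$\Big|\frac1n\sum_t\omega_t\,g_i(\xi_t,A_t,B_t)-\hat V_i\Big|\le n^{-0.1}.$$

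By Lemma 7, the expression inside the bars is an average of martingale differences. Its variance is $O(b^4/n)$, so Chebyshev's inequality applies.

Suppose that these two facts hold, that $\mathcal T$ holds, and that $n_h\le n^{2/3}$. Heavy times contribute $O(b^4n^{-1/3})=o(n^{-0.1})$ to the averages defining $\mathcal T$. Hence $|\hat V_i-V_i|\le3n^{-0.1}$ for $i=1,2$.

Take $\eta_n=3n^{-0.1}$. Then w.h.p., failure of $\mathcal G$ forces $n_h+n^{2/3}1_{\mathcal T^c}\ge n^{2/3}$. Finally, $\mathbb E(S_1+S_2)^2=O(nb^2)$, so w.h.p. $S_1+S_2\le n^{0.6}$. Substituting into (17) gives (13). ∎

## 6. Achievability for Theorem 1

We verify the hypotheses of Proposition 5.

**The input.** Let $\mathbb P_0$ be the law with i.i.d. $\mathcal{CN}(0,\Sigma)$ inputs. By the Berry–Esseen theorem, there is a constant $c_0$ such that, for large $n$,

$$\mathbb P_0\Big(nP-c_0\le\sum_t\|X_t\|^2\le nP\Big)\ge n^{-1/2}.$$

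Alice draws her inputs from $\mathbb P_0$ conditioned on this event. The power constraint then holds, and $\mathbb P\le\sqrt n\,\mathbb P_0$.

By Lemma 6, $\sum_t\mu(X_t)=nC+O(1)$. Gaussian tail bounds show that w.h.p. all times are light. Moreover,

$$\mathbb E\Big(\frac1n\sum_tv_i(X_t)-V_i\Big)^2\le\sqrt n\cdot O(1/n)\to0.$$

So $\mathbb P(\mathcal G)\to1$ with $\eta_n=n^{-0.1}$, and Lemma 3(c) gives (15). The second coordinate of (15) has second moment

$$\frac1n\sum_t\mathbb E(v_1+v_2)(X_t)+O(1/n),$$

which is bounded.

**Discretization.** Bob writes $Y^n=\mathsf Y+Y^\circ$, with $\mathsf Y\in n^{-1}\mathbb Z^{2nd}$ and $Y^\circ\in[0,1/n)^{2nd}$. He announces $A^n$ and $Y^\circ$. Set

$$\mathsf X=(X^n,A^n,Y^\circ),\qquad \mathsf Z=(Z^n,B^n,A^n,Y^\circ).$$

Then $\sum_tu_t$ is a function of $(\mathsf X,\mathsf Y)$. With $\nu=n^{-2nd}$, put

$$w(y|\mathsf X)=e^{-2d}\,\nu\prod_t\phi(y_t+Y^\circ_t-A_tX_t).$$

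A Riemann sum of mesh $1/n$ for a unimodal density on $\mathbb R$ is at most $1$ plus $1/n$ times its maximum. Hence

$$\sum_yw(y|\mathsf X)\le e^{-2d}(1+1/n)^{2nd}\le1.$$

Let $\rho$ be the $\mathbb P_0$-law of $(Z^n,B^n,A^n)$ times the uniform law for $Y^\circ$. Since $\mathbb P\le\sqrt n\,\mathbb P_0$, we may take

$$\bar p=\sqrt n\,\nu\prod_t\frac{\phi(\xi_t)}{\det R_t}.$$

This gives $\mathsf i=\sum_t\imath_t-2d-\tfrac12\log n$.

Finally, $-\log w(\mathsf Y|\mathsf X)=\sum_t\|N_t\|^2+O(n\log n)$. Markov's inequality gives $\beta=O(1/n)$ for $L=n^2$. Proposition 5 applies, and Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Take $\omega_t=1$. In part (a), exchange the parties if necessary so that $Z-X-Y$ is a Markov chain. In both parts we then have $\imath=\log[P(Y|X)/P(Y|Z)]$.

**Achievability.** In part (b), use i.i.d. inputs with law $P^*$. The gradient of $I(X;Y|Z)=H(Y|Z)-H(Y|X)$ in the input law, at $P^*$, is $\mu$. Optimality therefore gives $\mu(x)\le C$, with equality on the support of $P^*$.

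In both parts, (15) now follows from the ordinary central limit theorem. Proposition 5 applies with $w=P_{Y|X}^n$, $\bar p=P_{Y|Z}^n$ and $\rho=P_Z^n$.

**Converse for (a).** Apply Section 3 with a trivial input, and with $(X_t,Y_t)$ in place of Bob's output. Then $\hat V_i=V_i$, so $\mathcal G$ always holds. Running the protocol on the source $P_ZP_{X|Z}P_{Y|Z}$ gives an admissible measure with

$$j=\sum_t\imath_t=nC+S_1+S_2.$$

So (12) and (13) hold.

**Converse for (b).** Define $\mathbb Q$ by a simulation. Bob privately draws a kernel $\theta(y|z)$. With probability $1/2$, it is the kernel $P(y|z)$ induced by $P^*$. Otherwise it is uniform over the polynomially many conditional types of length $n$. At time $t$, Alice draws $Z_t\sim W'(\cdot|X_t)$ and announces it, and Bob draws $Y_t\sim\theta(\cdot|Z_t)$. As in Section 5, $\mathbb Q$ is admissible.

The first component of the mixture gives $j\le\sum_t\imath_t+\log2$. Since $\mu\le C$, this proves (12).

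The component equal to the observed conditional type gives

$$j\le\sum_t\log W(Y_t|X_t)+n\hat H(Y|Z)+O(\log n),$$

where $\hat H$ is empirical conditional entropy. Let $\hat P$ be the type of $X^n$. Each entry of the joint type differs from $\hat P(x)W(y|x)W'(z|x)$ by an average of bounded martingale differences. By uniform continuity of entropy,

$$j/n\le I_{\hat P}(X;Y|Z)+o_{\mathbb P}(1).$$

Fix $\eta>0$. If $|\hat V_i-V_i|>\eta$ for some $i$, then $\hat P$ is bounded away from $P^*$. Uniqueness and compactness then give $I_{\hat P}(X;Y|Z)\le C-c_\eta$ for some $c_\eta>0$.

So (13) holds w.h.p. for each fixed $\eta$, and hence for some sequence $\eta_n\to0$. Proposition 4 completes the proof. ∎
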